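# Heat conduction and the decoherence of Bose-Einstein condensates in large traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase fluctuations of a large, isolated, trapped condensate are determined from two-fluid hydrodynamics, for arbitrary interaction strength and any temperature $0<T<T_c$. They are controlled by heat conduction in the normal gas around the superfluid. A Schawlow-Townes-type formula is derived which expresses the line-width $\Delta\nu$ through the equation of state and the thermal conductivity alone. It decreases as $N^{-1/3}$ rather than $1/N$, and in kinetic theory it is a lower bound at any mean free path. For $N\to\infty$ the line becomes Gaussian and the coherence time grows only as $N^{1/2}$, even at sharply fixed energy and atom number.

PACS numbers: 03.75.Kk, 05.30.Jp, 05.40.-a

---

A condensate of finitely many atoms cannot keep its phase indefinitely. The phase advances at a rate set by the chemical potential, the chemical potential fluctuates, and the broken $U(1)$ symmetry is gradually restored. This process limits the coherence of a condensate and of any atom laser fed from it. An isolated trap has no external bath, so the limit must follow from the properties of the gas itself.

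Graham [1] described a condensate of $N_0$ atoms by a Langevin equation and obtained the line-width

$$\Delta\nu=\frac{k_BT}{2\hbar N_0}\left(\Gamma_0+\Gamma_0^{-1}\right)\ge\frac{k_BT}{\hbar N_0},\tag{1}$$

with a damping constant $\Gamma_0$ taken from the golden rule. His revised theory [2] gave $\Delta\nu\propto N^{-2/3}$ at fixed $T_c$. These treatments, like that of Ref. [3], regard the uncondensed atoms as a reservoir.

Later work included energy conservation. If the energy $E$ or the atom number $N$ varies between realizations, the phase spreads ballistically in a time $\propto N^{1/2}$ [4,5]. If both are sharp, kinetic theory gives phase diffusion and a coherence time $\propto N$, in uniform Bose [6] and Fermi [7] gases. The most complete theory for a harmonic trap, due to Castin and Sinatra [8], reaches the same conclusion. It assumes weak interactions, $T\ll T_c$, ergodic quasiparticle orbits, and a collision rate far below the trap frequencies.

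The last assumption fails in any sufficiently large cloud. When $N$ grows at fixed density, temperature and interaction, the trap frequencies fall as $N^{-1/3}$ while the collision rate stays fixed. Here I solve the problem in this limit and find different powers of $N$. The reason is that a trapped superfluid is surrounded by normal gas. The condensate can grow only if its latent heat is removed, and through normal gas this heat must diffuse.

I first derive the general result, then evaluate it for a dilute Bose gas, which fixes $\Gamma_0$. The starting point is linearized two-fluid hydrodynamics with thermal noise [9], which I take as given. The results are asymptotically exact within that framework. They are not derived from the $N$-body Schrödinger equation.

Let the potential be $V(\mathbf x)=V_1(\mathbf x/R)\ge0$, with nested, connected equipotentials $V=u$ and no stationary point except its minimum. The limit is $R\to\infty$ at fixed $\mu$, $T$ and interaction, so that $N\propto R^3$. The pressure $P(\mu-V,T)$ of the uniform gas determines the densities $n=\partial_\mu P$ and $s=\partial_TP$, the entropy per atom $\sigma=s/n$, and the positive matrix $\chi$ of second derivatives of $P$. The gas is superfluid in a core $V<u_c$ and normal in the shell $V>u_c$. By a Maxwell relation, $d\sigma/du$ is the thermal expansion coefficient, which I assume to be positive in the shell.

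Two small regions require a convention. The transport coefficients are taken to be bounded across the thin critical layer at $u_c$. The dilute corona, where hydrodynamics fails [10], is cut off by a smooth insulating wall on a distant equipotential. The final formulas contain only thermodynamic functions and the inverse thermal conductivity $1/\kappa$, and the wall can be removed in them.

Small deviations from equilibrium obey

$$\begin{aligned}
\partial_t\delta n&=-\nabla\cdot(n_n\mathbf v_n+n_s\mathbf v_s),\\
\partial_t\delta s&=-\nabla\cdot(s\mathbf v_n-\kappa\nabla\delta T/T)+\dots,\\
mn_n\partial_t\mathbf v_n&=-n_n\nabla\delta\mu-s\nabla\delta T+\dots,\\
\hbar\,\partial_t\varphi&=-\delta\mu+\dots
\end{aligned}\tag{2}$$

Here $(\delta n,\delta s)=\chi\,(\delta\mu,\delta T)$ and $\mathbf v_s=\hbar\nabla\varphi/m$. The dots stand for viscous terms and Langevin forces. In the shell $n_s=0$ and the last equation is absent.

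For states $X=(\delta\mu,\delta T,\mathbf v_n,\mathbf v_s)$ introduce the scalar product

$$(X,X')=\int d^3x\,\big[\delta\mu\,\delta n'+\delta T\,\delta s'+mn_n\mathbf v_n\cdot\mathbf v_n'+mn_s\mathbf v_s\cdot\mathbf v_s'\big].\tag{3}$$

The equilibrium distribution is proportional to $\exp[-(X,X)/2k_BT]$, and (2) takes the form $\dot X=(\mathcal A-\mathcal B)X+\text{noise}$. Partial integration shows that the reversible part $\mathcal A$ is antisymmetric. The dissipative part $\mathcal B$ is symmetric, and $(X,\mathcal BX)$ equals $\int\kappa|\nabla\delta T|^2/T$ plus a non-negative viscous term. I call $\delta\mu,\delta T$ even and the velocities odd, according to their behavior under time reversal. Then $\mathcal A$ exchanges even and odd states, while $\mathcal B$ does not mix them.

Define the condensate phase by $\varphi_0=\int w\varphi\,d^3x$, where $w$ is a smooth normalized weight inside the core, varying on the scale $R$. Its choice is immaterial, because long-wavelength phase differences across the core have variance $O(1/R)$. The increments of $\varphi_0$ are Gaussian. If $W(t)$ is their variance, the coherence of the condensate therefore decays as $e^{-W(t)/2}$. By (2), $\hbar\dot\varphi_0=-(f,X)+\dots$, where $f$ is the even state with $\delta n=w$ and $\delta s=0$.

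Fixing $N$ and $E$ fixes $N$ and the total entropy $S$ to linear order. It removes from $X$ its projection on the states with uniform $\delta\mu$ and $\delta T$. Let $\partial_N$ denote the derivative along equilibrium states at fixed $S$. Removing the same projection from $f$ leaves the state $h$ with $\delta n=w-\partial_Nn$ and $\delta s=-\partial_Ns$. The regression theorem gives

$$\hbar^2W(t)=2\int_0^tdt'\,(t-t')K(t'),\qquad K(t)=k_BT\,\big(h,e^{(\mathcal A-\mathcal B)t}h\big).\tag{4}$$

The spectral representation of $K$, together with $[2\sin(\omega t/2)/\omega]^2\le5/(\omega^2+t^{-2})$, yields the bound

$$\hbar^2W(t)\le5t\,\hat K(1/t),\tag{5}$$

where $\hat K$ is the Laplace transform.

This bound justifies omitting the dots of the phase equation in (4). The Langevin force, averaged with $w$, is white with intensity $\propto\int w^2=O(R^{-3})$. The averaged viscous term is a linear form $(g,X)$ with $(g,X)^2\le O(R^{-3})(X,\mathcal BX)$. For $X=(p+\mathcal B-\mathcal A)^{-1}g$ we have $(X,\mathcal BX)\le(g,X)$, hence $(g,X)=O(R^{-3})$. Both terms thus contribute only $O(t/N)$ to the variance. The nonlinear terms omitted from (2) are expected to contribute at the same order, since the usual mode-coupling estimate gives an integrable tail $\propto N^{-1}t^{-3/2}$ in $K$.

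Much larger contributions come from the even states $Y$ with $\mathcal AY=0$, which I call slow states. They satisfy the hydrostatic equations

$$n_s\nabla\delta\mu=0,\qquad n_n\nabla\delta\mu+s\nabla\delta T=0 .$$

In the core, $\delta\mu=\delta\mu_c$ and $\delta T$ are therefore constant. In the shell, $\nabla\delta\mu=-\sigma\nabla\delta T$. Taking the curl gives $\nabla V\times\nabla\delta T=0$, as in von Zeipel's theory of stars [11]. Whatever the shape of the trap, a slow state thus depends only on $u=V(\mathbf x)$:

$$\delta\mu(u)=\delta\mu_c-\int_{u_c}^{u}du'\,\sigma(u')\,\delta T'(u').\tag{6}$$

Insert (6) into (3), exchange the integrations, and use $\int\partial_Nn=1$ and $\int\partial_Ns=0$. One finds

$$(h,Y)=-\int_{u_c}^\infty du\,F\,\delta T',\qquad(Y,\mathcal BY)=\frac1T\int_{u_c}^\infty du\,\kappa\,G\,\delta T'^{\,2},\tag{7}$$

with

$$F(u)=\int_{V>u}d^3x\,\big[\partial_Ns-\sigma(u)\,\partial_Nn\big],\qquad G(u)=\oint_{V=u}|\nabla V|\,dA .\tag{8}$$

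The quantity $TF(u)$ is the heat that must be conducted outward through the surface $V=u$ when one atom is slowly added to the condensate.

Diagonalizing $(Y,\mathcal BY)$ relative to $(Y,Y)$ on the slow states is a one-dimensional eigenvalue problem with a discrete spectrum. Apart from the two uniform states, it has orthonormal modes $Y_j$ with relaxation rates $\lambda_j>0$. Let $a_j=(h,Y_j)$ be the value of $\delta\mu_c$ in the mode $Y_j$. The central result is

$$\hbar^2W(t)\simeq2k_BT\sum_j\frac{a_j^2}{\lambda_j^2}\big(\lambda_jt-1+e^{-\lambda_jt}\big).\tag{9}$$

The ratio of the two sides tends to one as $R\to\infty$, whenever $ct/R\to\infty$, where $c$ is the speed of sound.

To derive (9) I use the method of averaging over a fast reversible motion [12]. Rescale lengths by $R$ and times by $R^2$. The generator becomes $R\mathcal A-\mathcal B$, where $\mathcal A$ and $\mathcal B$ no longer depend on $R$. Up to an overall factor, neither do $h$ and the $a_j$. Then $\hat K(p)$ is proportional to $(h,X)$, with

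$$(p+\mathcal B-R\mathcal A)X=h .\tag{10}$$

We must show that $(h,X)\simeq\sum_ja_j^2/(p+\lambda_j)$ when $R\to\infty$ and $p/R\to0$. Multiplying (10) by $X$ gives

$$p(X,X)+(X,\mathcal BX)=(h,X).\tag{11}$$

First, $(h,X)\le{\rm const}/(1+p)$ uniformly in $R$. For $p\ge1$ this follows from (11) and the Schwarz inequality. For $p<1$, note that $h$ carries no net atoms or entropy. It can therefore be written as $h=\mathcal AZ+h'$. Here $Z$ is a potential flow with $\mathbf v_s=\mathbf v_n$, chosen so that $h'$ has $\delta n=0$, and the remaining entropy density is a divergence, $\delta s=-\nabla\cdot\mathbf J$. Since $Z$ is odd and $h$ is even, (10) implies

$$(h,X)=\int d^3x\,\mathbf J\cdot\nabla\delta T-R^{-1}\big(Z,(p+\mathcal B)X\big).\tag{12}$$

By (11) the right-hand side is at most ${\rm const}\cdot(h,X)^{1/2}$, which proves the bound.

Now take a sequence along which $p$ has a limit, finite or infinite. By (11), $(1+p)X$ has a weak limit point $X_\infty$. (For $p\to0$ only the temperature gradient need converge, and by (12) this suffices.) Multiply (10) by an arbitrary smooth flow and by $(1+p)/R$. All terms except the one containing $\mathcal A$ are $O((1+p)/R)$ and vanish in the limit. Hence the even part of $X_\infty$ is a slow state.

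Multiplying (10) by $Y_j$ instead eliminates $\mathcal A$ altogether:

$$p(Y_j,X)+(Y_j,\mathcal BX)=a_j .$$

If $p$ stays finite, the second term tends to $\lambda_j(Y_j,X_\infty)/(1+p)$. If $p\to\infty$, it is $O(p^{-1/2})$. In either case $(Y_j,X_\infty)=\lim\,(1+p)a_j/(p+\lambda_j)$. Expanding the even part of $X_\infty$ in the $Y_j$ gives the asserted form of $(h,X)$, which is the Laplace transform of (9). Finally, $\sqrt W$ is subadditive and bounded by (5). The rescaled functions $W$ are thus equicontinuous, and convergence of their transforms implies (9).

Both limits of (9) can be found without solving for the modes. At long times $W=2\Delta\nu\,t$, so the coherence decays as $e^{-\Delta\nu t}$, with $\hbar^2\Delta\nu=k_BT\sum_ja_j^2/\lambda_j$. This sum is the maximum of $(h,Y)^2/(Y,\mathcal BY)$ over slow states. By (7) it is attained for $\delta T'\propto F/\kappa G$, and we arrive at the Schawlow-Townes-type formula

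$$\boxed{\;\Delta\nu=\frac{k_BT^2}{\hbar^2}\int_{u_c}^\infty du\,\frac{F(u)^2}{\kappa(u)\,G(u)}\;}\tag{13}$$

It contains no adjustable parameter and no expansion in the interaction.

At times long compared with $R/c$ but short compared with the $\lambda_j^{-1}$, we have $W=\gamma^2t^2$ with $\hbar^2\gamma^2=k_BT\sum_ja_j^2$. The squared projection of $f$ on all slow states is $\max\,\delta\mu_c^2/(Y,Y)$. The uniform states contribute $\partial_N\mu$ to it. Therefore

$$\hbar^2\gamma^2=k_BT\Big(\frac1{C_*}-\frac1C\Big),\qquad C=\Big(\frac{\partial N}{\partial\mu}\Big)_S,\qquad C_*=\min_{\delta\mu_c=1}(Y,Y).\tag{14}$$

Physically, $C_*$ is the value of $\partial N/\partial\mu$ when no heat is conducted through the shell. The two regimes meet at the correlation time $\tau_c=\Delta\nu/\gamma^2$.

By (7), both $\gamma$ and $\Delta\nu$ are positive unless $F$ vanishes identically. In a harmonic trap this cannot happen. To see it, set $k_B=1$ and write $F(u)=\partial_N\int_{\sigma>\sigma_u}(\sigma-\sigma_u)\,n\,d^3x$, with $\sigma_u=\sigma(u)$ held fixed. There is no boundary term, because the integrand vanishes on the boundary. For large $u$ the gas is classical and ideal, with $\sigma=5/2+(V-\mu)/T$ and $n\propto T^{3/2}e^{-\sigma}$. The integral is then proportional to

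$$T^3e^{-\sigma_u}\int_0^\infty dy\,y\,e^{-y}\big(y+\sigma_u-\tfrac52+\mu/T\big)^{1/2}.$$

Its logarithmic derivative is $3\,\partial_NT/T+(T/2u)[1+O(T/u)]\,\partial_N(\mu/T)$. This vanishes for all large $u$ only if $\partial_NT=\partial_N\mu=0$, contradicting $\partial_N\mu=1/C>0$.

Since $F$ is independent of $R$, while $G\propto R$ and $C,C_*\propto R^3$, it follows that

$$\Delta\nu\propto N^{-1/3},\qquad\gamma\propto N^{-1/2},\qquad\tau_c\propto N^{2/3}.\tag{15}$$

The line-width (13) thus exceeds the bound in (1), and the $1/N$ law of Refs. [6–8], by a factor growing as $N^{2/3}$. Moreover $\gamma\tau_c\propto N^{1/6}$ diverges. For $N\to\infty$ the coherence is lost before diffusion sets in. It then decays as $e^{-\gamma^2t^2/2}$, in a time $\propto N^{1/2}$, although $E$ and $N$ are sharp.

If $E$ or $N$ fluctuates, the known ballistic term [4,5,8] is added to $W$. For a condensate of fermion pairs, $W$ is multiplied by four. In a box there is no shell, and only the $O(t/N)$ terms survive, which is why uniform systems do not show the effect.

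Formula (13) is also a lower bound at finite $R$, by an argument similar to Mazur's [13]. Let $(\mathcal B-\mathcal A)X=h$, so that $\hat K(0)=k_BT(h,X)=k_BT(X,\mathcal BX)$. For any slow state $(h,Y)=(Y,\mathcal BX)$, and the Schwarz inequality gives

$$\hat K(0)\ge k_BT\,\frac{(h,Y)^2}{(Y,\mathcal BY)} .\tag{16}$$

The bound extends to any linearized kinetic theory with antisymmetric streaming $\mathcal A$ and a local, symmetric, non-negative collision operator $\mathcal B$. There a slow state is a local equilibrium, so $\mathcal BY=0$. Streaming vanishes in the core. In the shell, (6) reduces $\mathcal AY$ to the Chapman-Enskog driving term for heat conduction, proportional to $(\epsilon-\bar h)\,\mathbf v\cdot\nabla\delta T$, where $\epsilon$ is the energy of an atom and $\bar h$ the enthalpy per atom. Now $(h,Y)=(\mathcal AY,X)$, and the denominator in (16) is replaced by $(\mathcal AY,\mathcal B^{-1}\mathcal AY)$. By the Chapman-Enskog definition of $\kappa$, this again equals $\int\kappa|\nabla\delta T|^2/T$. In such a theory the line-width is therefore at least (13), whatever the mean free path.

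Let us now evaluate these results for the case considered in Ref. [1], a dilute Bose gas in a harmonic trap. Write $\mu_0=u_c$ for the Thomas-Fermi chemical potential, $a$ for the scattering length and $\lambda_T$ for the thermal wavelength. I work to leading order for $(a/\lambda_T)^2\ll\mu_0/k_BT\ll1$.

The condensate contributes $C_0=5N_0/2\mu_0$ to $\int\chi_{\mu\mu}\,d^3x$. All other contributions of the core to $\int\chi\,d^3x$ are small compared with those of the whole thermal cloud. The cloud is ideal, with $\int P\,d^3x=(k_BT)^4g_4(z)/(\hbar\bar\omega)^3$ at fugacity $z\to1$, where $\bar\omega$ is the geometric mean trap frequency. Differentiating at fixed entropy gives $C=C_0+C_1$, with

$$k_BT\,C_1=\Big[\zeta(2)-\frac{3\zeta(3)^2}{4\zeta(4)}\Big]\Big(\frac{k_BT}{\hbar\bar\omega}\Big)^3\simeq0.644\,\Big(\frac{k_BT}{\hbar\bar\omega}\Big)^3 .\tag{17}$$

This is the microcanonical variance of the condensate number in an ideal gas [14].

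At the surface of the core, the entropy per atom is $\sigma_c=5\zeta(5/2)k_B/2\zeta(3/2)\simeq1.28\,k_B$. Consider the state with $\delta\mu=1$ and $\delta T=-1/\sigma_c$ in the core, and $\delta\mu=\delta T=0$ outside. It is a limit of states obeying (6), and it has $(Y,Y)\simeq C_0$. No slow state with $\delta\mu_c=1$ does better, since the core alone contributes that much. Hence $C_*\simeq C_0$ and

$$\hbar^2\gamma^2=\frac{k_BT\,C_1}{C_0(C_0+C_1)} .\tag{18}$$

In the canonical ensemble with $C_0\gg C_1$, adding (18) to the high-temperature ballistic coefficient of Ref. [8] increases it by the factor $4\zeta(2)\zeta(4)/3\zeta(3)^2\simeq1.64$ for $t\ll\tau_c$.

For (13) we need $G=\int_{V<u}\nabla^2V=4\pi m\omega_{\rm rms}^2(2u/m\bar\omega^2)^{3/2}$, where $\omega_{\rm rms}^2$ is the mean of the three squared trap frequencies. The integral is dominated by $u\sim\mu_0$. There the two integrals in (8) are $\int_{V>u}\partial_Ns\simeq0$ and $\int_{V>u}\partial_Nn\simeq C_1/C$, so that $F\simeq-\sigma_cC_1/C$. We obtain

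$$\Delta\nu=\frac{k_BT^2\sigma_c^2}{\hbar^2}\Big(\frac{C_1}{C_0+C_1}\Big)^2\mathcal R,\qquad\tau_c=T\sigma_c^2\,\mathcal R\,\frac{C_0C_1}{C_0+C_1},\tag{19}$$

where

$$\mathcal R=\int_{\mu_0}^\infty\frac{du}{\kappa G}\simeq\frac{\bar\omega^2/\omega_{\rm rms}^2}{4\pi\kappa_cR_{TF}}\tag{20}$$

is the thermal resistance of the shell. Here $R_{TF}=(2\mu_0/m\bar\omega^2)^{1/2}$, and $\kappa_c$ is the conductivity of the normal gas near $z=1$, outside the critical region [15].

Equations (18) and (19) have the form of the number-fluctuation terms in the Langevin theory of Ref. [2]. They correspond to $\langle\delta N_0^2\rangle=k_BT\,C_0C_1/C$ and

$$\Gamma_0=\frac{\hbar}{2N_0T\sigma_c^2\,\mathcal R}\propto N^{-2/3},\tag{21}$$

whereas the golden-rule value in Ref. [1] grows as $N^{1/3}$. For $C_1\gg C_0$, (19) reduces to the $\Gamma_0^{-1}$ term of (1) with this $\Gamma_0$. The relaxation of a large condensate is limited by the transport of latent heat, however rapidly atoms are exchanged locally with the cloud.

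As an estimate, take $N_0=10^7$ atoms of $^{87}$Rb at $1\,\mu$K in an isotropic 100 Hz trap. Then $R_{TF}\simeq16\,\mu$m, about four mean free paths. For $\kappa_c$ I use the classical value $(75/64)k_B(\pi k_BT/m)^{1/2}/8\pi a^2$. Equations (18)–(20) give $\tau_c\approx1.5$ ms, $\gamma\approx6\,{\rm s}^{-1}$ and $\Delta\nu\approx0.06\,{\rm s}^{-1}$, compared with $k_BT/\hbar N_0\approx0.013\,{\rm s}^{-1}$. These are only orders of magnitude, since $\mu_0/k_BT\approx0.5$ and atom losses are ignored. With $\gamma\tau_c\approx10^{-2}$, such a cloud lies on the diffusive side of (9). Formula (13) is thus the prediction accessible to experiment, while the Gaussian law describes the strict thermodynamic limit.

In summary, the coherence of a large trapped superfluid is governed by heat conduction in its normal shell. Equation (9) gives the decay at all times beyond the sound-crossing time, and (13) gives the line-width in terms of independently measurable properties of the gas. Fixing energy and atom number does not produce a coherence time proportional to $N$. In the hydrodynamic regime that time grows as $N^{1/3}$, and ultimately as $N^{1/2}$. Between this regime and the collisionless one of Ref. [8] I have obtained only a lower bound on the line-width, and the full crossover remains open.

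---

[1] R. Graham, Phys. Rev. Lett. **81**, 5262 (1998).

[2] R. Graham, Phys. Rev. A **62**, 023609 (2000), in particular Eqs. (3.17)–(3.23).

[3] D. Jaksch, C. W. Gardiner, K. M. Gheri, and P. Zoller, Phys. Rev. A **58**, 1450 (1998).

[4] A. B. Kuklov and J. L. Birman, Phys. Rev. A **63**, 013609 (2000).

[5] A. Sinatra, Y. Castin, and E. Witkowska, Phys. Rev. A **75**, 033616 (2007).

[6] A. Sinatra, Y. Castin, and E. Witkowska, Phys. Rev. A **80**, 033614 (2009).

[7] H. Kurkjian, Y. Castin, and A. Sinatra, C. R. Physique **17**, 789 (2016), arXiv:1502.05644.

[8] Y. Castin and A. Sinatra, C. R. Physique **19**, 316 (2018), arXiv:1803.03168.

[9] I. M. Khalatnikov, *An Introduction to the Theory of Superfluidity* (Benjamin, New York, 1965); P. C. Hohenberg and P. C. Martin, Ann. Phys. (N.Y.) **34**, 291 (1965). For trapped gases see T. Nikuni and A. Griffin, Phys. Rev. A **63**, 033608 (2001).

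[10] G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. A **57**, 2938 (1998).

[11] H. von Zeipel, Mon. Not. R. Astron. Soc. **84**, 665 (1924).

[12] T. G. Kurtz, J. Funct. Anal. **12**, 55 (1973).

[13] P. Mazur, Physica **43**, 533 (1969).

[14] P. Navez, D. Bitouk, M. Gajda, Z. Idziaszek, and K. Rzążewski, Phys. Rev. Lett. **79**, 1789 (1997).

[15] T. Nikuni and A. Griffin, J. Low Temp. Phys. **111**, 793 (1998).
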